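\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\A{{\cal A}}
\def\F{{\cal F}}
\def\m{{\cal M}}
\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\shape{\operatorname{sh}}
\def\std{\operatorname{std}}
\def\wt{\operatorname{wt}}
\def\inv{\operatorname{inv}}
\def\id{\operatorname{id}}
\def\SW{\operatorname{SW}}
\def\Cas{\operatorname{Cas}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\bZ{\overline{\mathbb Z}_+}
\def\bc{{\mathbf c}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Central measures on the Schur--Weyl graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all ergodic central measures on the Schur--Weyl graph with $k$ row symbols and $\ell$ column symbols, where $k$ and $\ell$ may be finite or infinite. Each of them arises, in exactly one way, by passing the row symbols and the column symbols of a Bernoulli sequence through two explicit cascades of queues. For every such measure, the youngization is an isomorphism onto a discrete Thoma measure.

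{\bf Key words:} Schur--Weyl graph, RSK algorithm, central measures, plactic monoid, queues in series.
\end{abstract}

\section{Introduction}

In \cite{VK}, Kerov and Vershik realized the ergodic central measures on the Young graph, known as Thoma measures, as the distributions of the RSK recording tableau of a sequence of independent symbols. Romik and \'Sniady \cite{RS} and \'Sniady \cite{Sniady} proved that, if the alphabet is suitably ordered, the sequence can be restored from this tableau. For other approaches and extensions, see \cite{LLP, new, RS26}. In all these works the sequence is assumed to be Bernoulli from the start.

Vershik and Tsilevich \cite{VT} introduced the Schur--Weyl graph, whose paths record the evolution of the insertion tableau. Its central measures are the distributions of random infinite words in which Knuth equivalent beginnings are equally probable. The main result of \cite{VT} is that, for a finite alphabet, every ergodic measure of this kind projects to a Thoma measure; this gives Thoma's theorem for tableaux with finitely many rows and columns. The measures on the Schur--Weyl graph itself are not listed there. A remark in \cite[Section~4.4]{VT} identifies the nondegenerate ones as Bernoulli measures and points out that degenerate ones also exist. We know of no later classification.

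Here we give the complete list, without repetitions, for both finite and infinite alphabets (Theorem~\ref{th:row} for row symbols only, Theorem~\ref{th:gen} in general). Thus we determine the whole fiber over each Thoma measure. For example, if there are $k<\infty$ row symbols, the fiber over a Thoma measure with $k$ positive parameters is indexed by $\bigsqcup_{w\in{\mathfrak S}_k}\Z_+^{\inv(w)}$, where $\inv(w)$ is the number of inversions. The Bernoulli measure is the single point with $w=\id$. If $k=\ell=\infty$, then all discrete Thoma measures occur as projections, and no others do. We also extend the isomorphism theorem of \cite{Sniady}, for these alphabets, from Bernoulli measures to all ergodic central measures. Thoma's theorem is used as a known result and is not reproved.

The proof has two parts. First we show that every ergodic central measure is the image of a Bernoulli measure under a unique shape-preserving morphism between two Schur--Weyl graphs. This step combines the ergodic method \cite{V74} with the jeu de taquin inversion of \cite{RS, Sniady}. It also uses the idea, taken from \cite{VT}, of reading the first letters of a word from a large insertion tableau. Then we find a normal form for the morphisms. Its building blocks are classical: root operators on words \cite{LLT} and queues in series. The relations between these, the RSK algorithm, and Pitman's transform \cite{Pitman} were developed in \cite{OY, OC, BBO}, and similar path transformations parametrize crystals of paths on a finite time interval in \cite{BBO2, Chhaibi}.

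Section~\ref{sec:young} collects the required facts on the youngization and its inverse. Section~\ref{sec:mor} reduces the problem to describing the morphisms. Section~\ref{sec:row} solves it for row symbols: the lemmas occupy Sections~\ref{s:sieves} and~\ref{s:yam}, and the proof is completed in Section~\ref{s:proof}. Column symbols are added in Section~\ref{sec:gen}. For background on tableaux we refer to \cite{Fulton, Sagan}, and on central measures, to \cite{Kerov}.

\section{Youngization and its inverse}\label{sec:young}

Let $0\le k,\ell\le\infty$. The alphabet $\A_{k,\ell}$ consists of the {\it row symbols} $i\in\N$, $i\le k$, and the {\it column symbols} $j^*$, where $j\in\N$, $j\le\ell$. They are ordered by
$$1<2<\dots<2^*<1^*.$$
Denote by $W_{k,\ell}$ and $X_{k,\ell}$ the sets of finite and of infinite words in this alphabet. The second index is omitted if $\ell=0$. We write $[x]_n$ for the prefix of $x$ of length $n$, and $C_u$ for the set of infinite words with prefix $u$.

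The {\it standardization} $\std(u)$ is the permutation obtained by ranking the letters of $u$, where equal row symbols are regarded as increasing from left to right and equal column symbols as decreasing. Letters of a word are always compared in this sense. Apply the Robinson--Schensted algorithm to $\std(u)$ and put the original symbols back into the insertion tableau. The result is the pair $(P(u),Q(u))$ of the generalized RSK algorithm \cite{VK, BR}; its shape is denoted by $\shape(u)$. We write $u\equiv v$ if $P(u)=P(v)$. The following facts are standard; see \cite{BR, Fulton, Sagan}, and \cite{Haiman} for (R4).

\begin{itemize}
\item[(R1)] The map $u\mapsto(P(u),Q(u))$ is a bijection onto the pairs consisting of a $(k,\ell)$-semistandard tableau and a standard tableau of the same shape. The relation $\equiv$ is the congruence generated by the {\it Knuth moves} $acb\leftrightarrow cab$ and $bac\leftrightarrow bca$, where $a<b<c$ after standardization.

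\item[(R2)] The tableau $Q(u_2\ldots u_n)$ is obtained from $Q(u_1\ldots u_n)$ by erasing $1$, performing a jeu de taquin slide, and decreasing the entries by $1$. Hence $Q(u)$ determines the shapes of all factors of $u$. The chain of shapes of the suffixes of $u$ is the evacuation of $Q(u)$, and evacuation permutes the standard tableaux of a given shape.

\item[(R3)] The tableau $P(u_1\ldots u_n)$ is obtained by column inserting $u_1$ into $P(u_2\ldots u_n)$. The row number does not increase along the bumping route. The letter $u_1$ and the tableau $P(u_2\ldots u_n)$ are determined by $P(u_1\ldots u_n)$ and $\shape(u_2\ldots u_n)$.

\item[(R4)] A Knuth move at positions $t,t+1,t+2$ is possible exactly when this factor has shape $(2,1)$, and then it is unique. The new $Q$-tableau depends only on $t$ and the old $Q$-tableau.

\item[(R5)] Let $u^\dagger$ be obtained from $u$ by the interchange $i\leftrightarrow i^*$ for all $i$. This reverses all comparisons, so $\dagger$ commutes with Knuth moves and transposes the $Q$-tableau (cf.\ \cite[Section~5]{VT}).
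\end{itemize}

\begin{definition}[\cite{VT}]
The {\it Schur--Weyl graph} $\SW_{k,\ell}$ has the vertices $P(u)$, $u\in W_{k,\ell}$, and the edges $P(u)\to P(ua)$, $a\in\A_{k,\ell}$.
\end{definition}

An edge determines the symbol $a$, so paths starting at the empty tableau are the same as words. If the alphabet is infinite, so are the levels of the graph, but only finitely many paths lead to each vertex. A probability measure $\mu$ on $X_{k,\ell}$ is {\it central} if $\mu(C_u)=\mu(C_v)$ whenever $u\equiv v$. Let $\F_n$ be the $\sigma$-algebra generated by $P([x]_n),x_{n+1},x_{n+2},\ldots$; these $\sigma$-algebras decrease. A central measure is {\it ergodic} if it is trivial on $\bigcap\F_n$ or, equivalently, if it is extreme among the central measures.

The {\it youngization} $\pi(x)$ is the infinite standard tableau $\bigcup_n Q([x]_n)$. By (R1), it sends central measures to central measures on the Young graph. It preserves ergodicity, because preimages of tail events are tail events. We will use two known theorems.

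\begin{itemize}
\item[(T1)] \cite{Thoma, VK81} The ergodic central measures on the Young graph are the measures $\m_{(\al,\be,\ga)}$, where $\al_1\ge\al_2\ge\ldots\ge0$, $\be_1\ge\be_2\ge\ldots\ge0$, and $\ga=1-\sum\al_i-\sum\be_j\ge0$. Almost surely, the lengths of the $i$th row and the $j$th column of the $n$th diagram, divided by $n$, tend to $\al_i$ and $\be_j$.

\item[(T2)] \cite{VK} Let $\ga=0$, and let $m_{\al,\be}$ be the Bernoulli measure under which the symbols $i$ and $j^*$ have probabilities $\al_i$ and $\be_j$. Then $\pi_*m_{\al,\be}=\m_{(\al,\be,0)}$.
\end{itemize}

Denote by $r(\al)\le\infty$ the number of positive terms of $\al$. We regard $m_{\al,\be}$ as a measure on $X_{r(\al),r(\be)}$, so that all its cylinders have positive measure.

For $t\le n$, let $\square_{t,n}(x)$ be the cell $\shape(x_t\ldots x_n)\setminus\shape(x_{t+1}\ldots x_n)$. By (R2), it depends only on $\pi(x)$. It is the last cell of the jeu de taquin path in $Q(x_t\ldots x_n)$, so its row and column numbers are nondecreasing in $n$.

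Part (b) of the next lemma is the discrete case of \'Sniady's inversion theorem \cite{Sniady}. We include the proof because it also gives (a).

\begin{lemma}\label{l:inverse}
{\rm(a)} If a central measure $\mu$ on $\SW_{k,\ell}$ projects to $\m_{(\al,\be,\ga)}$, then $\ga=0$.

{\rm(b)} For $m_{\al,\be}$-a.e.\ $x$ and all $t$, we have $x_t=i$ if and only if $\square_{t,n}(x)$ lies in row $i$ for all large $n$, and $x_t=j^*$ if and only if it lies in column $j$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\rho\le\infty$ be the limit of the row number of $\square_{1,n}$. Given its shape, the tableau $Q([x]_n)$ is uniformly distributed. So, by (R2), the cell $\square_{1,n}$ has the same distribution as the cell of $\pi(x)$ containing $n$. If $H$ is the union of the first $K$ rows, then by (T1)
$$
\mu(\rho\le K)=\lim_{N\to\infty}\frac1N\sum_{n\le N}\mu(\square_{1,n}\in H)
=\lim_{N\to\infty}\int\frac{|\shape([x]_N)\cap H|}{N}\,d\mu=\sum_{i\le K}\al_i.
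$$
Suppose that $x_1=i$. The entries smaller than $x_1$ in the first column of $P(x_2\ldots x_n)$ are distinct row symbols less than $i$. Hence, by (R3), the cell $\square_{1,n}$ lies in the first $i$ rows. Thus
\begin{equation}\label{incl}
\{x_1\in\{1,\ldots,K\}\}\subset\{\rho\le K\},
\end{equation}
and $x_1$ is a row symbol with probability at most $\sum\al_i$. By (R5), it is a column symbol with probability at most $\sum\be_j$. This proves (a).

For $\mu=m_{\al,\be}$, the two events in \eqref{incl} have equal probabilities for every $K$. Therefore the events $\{x_1=i\}$ and $\{\rho=i\}$ coincide almost surely. Columns are treated in the same way, and shift invariance gives (b) for all $t$.
\end{proof}

In particular, there is a measurable map $\psi$ such that $\psi(\pi(y))=y$ for $m_{\al,\be}$-a.e.\ $y$.

\section{Morphisms of Schur--Weyl graphs}\label{sec:mor}

\begin{definition}
A {\it morphism} $\SW_{r,s}\to\SW_{k,\ell}$ is a map of vertices that preserves shapes and sends edges to edges. In terms of paths, it is a map $\Phi\colon W_{r,s}\to W_{k,\ell}$ such that
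\begin{itemize}\itemsep=-1mm
\item[(M1)] $\Phi(u)$ is a prefix of $\Phi(uv)$;
\item[(M2)] $Q(\Phi(u))=Q(u)$;
\item[(M3)] $u\equiv v$ implies $\Phi(u)\equiv\Phi(v)$.
\end{itemize}
\end{definition}

By (M1), a morphism also acts on infinite words. It commutes with a Knuth move at any given positions: by (M2), (M3), and (R4), the two words to be compared have the same $P$-tableau and the same $Q$-tableau.

\smallskip\noindent{\bf Example.}
In a word $u\in W_\infty$, regard the letters $i+1$ as opening brackets and the letters $i$ as closing brackets. Call the unmatched letters {\it free}. The root operator $f_i$ changes the last free $i$ into $i+1$. It preserves $Q$. Moreover, if $u\equiv v$, then $u$ and $v$ have equally many free letters $i$, and $f_iu\equiv f_iv$ when this number is positive \cite{LLT}.

For $c\in\bZ:=\{0,1,\ldots,\infty\}$, let $R_i^c$ change all free letters $i$, except the first $c$ of them, into $i+1$. Whether a letter $i$ is free depends only on the preceding letters. Hence $R_i^c$ is a morphism of $\SW_\infty$ to itself. Note that $R_i^0$ is a version of Pitman's transform, $R_i^\infty=\id$, and $R_i^c$ commutes with $R_j^{c'}$ if $|i-j|\ge2$.
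\smallskip

\begin{proposition}\label{prop:reduction}
Let $(\al,\be,0)$ be Thoma parameters, $r=r(\al)$, and $s=r(\be)$. Then $\Phi\mapsto\Phi_*m_{\al,\be}$ is a bijection from the morphisms $\SW_{r,s}\to\SW_{k,\ell}$ onto the ergodic central measures on $\SW_{k,\ell}$ that project to $\m_{(\al,\be,0)}$. For each of these measures, $\pi$ is an isomorphism of measure spaces.
\end{proposition}

\begin{proof}
Write $m=m_{\al,\be}$ and $\m=\m_{(\al,\be,0)}$.

Let $\Phi$ be a morphism and $\mu=\Phi_*m$. We have $\Phi(u)=a$ if and only if $Q(u)=Q(a)$ and $\Phi$ sends the vertex $P(u)$ to $P(a)$. Since $m(C_u)$ depends only on $P(u)$, it follows from (R1) that $\mu(C_a)$ depends only on $P(a)$. So $\mu$ is central. Since $\pi\circ\Phi=\pi$, we have $\pi_*\mu=\m$ and
\begin{equation}\label{section}
x=\Phi(\psi(\pi(x)))\quad\text{for $\mu$-a.e. }x.
\end{equation}
Thus $\pi$ is an isomorphism. If $\mu=\frac12(\mu_1+\mu_2)$ with $\mu_1,\mu_2$ central, then $\pi_*\mu_i=\m$ because $\m$ is extreme, and \eqref{section} gives $\mu_i=\mu$. So $\mu$ is ergodic. By \eqref{section}, the measure $\mu$ determines $\Phi$ almost everywhere with respect to $m$, and hence on all finite words.

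Conversely, let $\mu$ be an ergodic central measure with $\pi_*\mu=\m$. Let $x$ have distribution $\mu$, and put $y=\psi(\pi(x))$. Then $y$ has distribution $m$, and $\pi(y)=\pi(x)$ almost surely. Fix a word $u\in W_{r,s}$ of length $p$ and let $E=\{[y]_p=u\}$. We claim that $[x]_p$ is almost surely constant on $E$.

For $n>p$, let $E_n$ be the event that, for every $t\le p$, the cell $\square_{t,n}(x)$ lies in row $i$ if $u_t=i$ and in column $j$ if $u_t=j^*$. These cells are the same for $x$ and $y$, and their coordinates are monotone in $n$. So Lemma~\ref{l:inverse}(b) gives $\mu(E_n\triangle E)\to0$.

A row or a column contains at most one corner of a diagram. Hence, on $E_n$, the shapes $\shape(x_t\ldots x_n)$ for $t\le p+1$ are determined by $\shape([x]_n)$. Applying (R3) $p$ times, we obtain a nonrandom function $F_n$ such that
$$[x]_p=F_n(P([x]_n))\quad\text{on }E_n.$$
The alphabet is countable and $\mu(E)>0$, so there is a word $a$ of length $p$ for which $B=E\cap C_a$ has positive measure. The event $G_n=\{F_n(P([x]_n))=a\}$ belongs to $\F_n$, and $E_n\cap C_a=E_n\cap G_n$. Therefore $\mu(B\cap G_n)\to\mu(B)$. On the other hand, ergodicity and the reverse martingale theorem give
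$$
|\mu(B\cap G_n)-\mu(B)\mu(G_n)|\le\int|\mu(B\mid\F_n)-\mu(B)|\,d\mu\to0.
$$
Hence $\mu(G_n)\to1$, and $\mu(E\cap C_a)=\lim\mu(E_n\cap G_n)=\mu(E)$. This proves the claim.

Set $\Phi(u)=a$. Then (M1) and (M2) hold, $\mu=\Phi_*m$, and \eqref{section} is valid. To check (M3), let $v\equiv u$, and let $b$ be the word with $b\equiv a$ and $Q(b)=Q(v)$. On $E$ write $x=ax'$ and $y=uy'$. Then $\pi(bx')=\pi(vy')$, since both tableaux are obtained from $\pi(x)$ by replacing the subtableau $Q(u)$ with $Q(v)$. By centrality, the conditional distributions of $bx'$ and $vy'$ given $E$ are absolutely continuous with respect to $\mu$ and $m$, respectively. So, almost surely on $E$,
$$bx'=\Phi(\psi(\pi(bx')))=\Phi(\psi(\pi(vy')))=\Phi(vy').$$
Thus $\Phi(v)=b\equiv\Phi(u)$.
\end{proof}

\section{The case of row symbols}\label{sec:row}

In this section $\ell=0$, and we write $m_\al$ for $m_{\al,0}$. We first describe the maps that will turn out to be all the morphisms $\SW_r\to\SW_k$.

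\begin{definition}
Let $c=(c_1,c_2,\ldots)\in\bZ^{\,\N}$. The {\it sieve} $S_c$ has boxes $1,2,\ldots$, and box $i$ initially contains $c_i$ tokens. It reads a word $u\in W_\infty$ from left to right and treats a letter $i$ as follows:
\begin{itemize}\itemsep=-1mm
\item if box $i$ is empty, the letter is left unchanged;
\item otherwise the letter is lowered to $i-1$, and one token is moved from box $i$ to box $i-1$ (or discarded, if $i=1$).
\end{itemize}
The output is denoted by $S_c(u)$, and its subword of nonzero letters by $D_c(u)$. The letters that become $0$ are said to be {\it caught}.
\end{definition}

A sieve is thus a series of queues with initial state $c$. For instance, if $c=(1,0,\infty,\infty,\ldots)$, then $S_c(121321)=021210$ and $D_c(121321)=2121$.

An {\it array} is a sequence $\bc=(c^1,c^2,\ldots)$ of elements of $\bZ^{\,\N}$. It processes a word $u$ by the rule $u^1=u$, $u^{j+1}=D_{c^j}(u^j)$. If every letter of $u$ is eventually caught, we define $\Phi_\bc(u)$ by replacing each letter of $u$ with the number of the sieve that catches it.

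Let $0\le r\le\infty$. We call $c$ {\it $r$-admissible} if there is $d$, $0\le d\le r$, such that $c_i$ is finite exactly for $i\le d$. In this case put
$$
r'=\begin{cases}r&\text{if }d=r,\\ r-1&\text{if }d<r,\end{cases}
$$
where $\infty-1=\infty$. Then $D_c(W_r)\subset W_{r'}$, because for $d<r<\infty$ all letters $r$ are lowered.

\begin{definition}\label{def:cascade}
An array $\bc$ is an {\it $r$-cascade} if
\begin{itemize}\itemsep=-1mm
\item[(C1)] each $c^j$ is $r_j$-admissible, where $r_1=r$ and $r_{j+1}$ is the number $r_j'$ determined by $c^j$;
\item[(C2)] for every $i$, we have $c^j_i\ne0$ for infinitely many $j$.
\end{itemize}
Let $\Cas(r,\infty)$ be the set of all $r$-cascades. For finite $k$, let $\Cas(r,k)$ be the set of those with $r_{k+1}=0$.
\end{definition}

If $r_{k+1}=0$, then all entries of $c^j$ with $j>k$ are infinite, and (C2) holds automatically. So for finite $k$ a cascade is a finite collection of nonnegative integers. The set $\Cas(r,k)$ is nonempty exactly when $r\le k$.

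\begin{theorem}\label{th:row}
Let $1\le k\le\infty$. The ergodic central measures on $\SW_k$ are exactly the measures
$$
(\Phi_\bc)_*m_\al,\qquad \al_1\ge\al_2\ge\ldots\ge0,\quad\sum\al_i=1,\quad\bc\in\Cas(r(\al),k).
$$
Different pairs $(\al,\bc)$ give different measures. The youngization maps $(\Phi_\bc)_*m_\al$ isomorphically onto $\m_{(\al,0,0)}$.
\end{theorem}

\subsection{Sieves and root operators}\label{s:sieves}

Given a length-preserving map $\Psi$ of words, define $(c*\Psi)(u)$ as follows: in $S_c(u)$, replace the subword $D_c(u)$ with $\Psi(D_c(u))$, and then add $1$ to all letters. For an array $\bc$, put
$$\Phi^J_\bc=c^1*(c^2*\cdots*(c^J*\id)\cdots).$$
A letter of $\Phi_\bc^J(u)$ equals $j\le J$ if the corresponding letter of $u$ is caught by the $j$th sieve, and all other letters exceed $J$. So, whenever $\Phi_\bc(u)$ is defined, it equals $\Phi^J_\bc(u)$ for every $J$ not less than its largest letter.

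In the products below, the operators act from right to left. On a given word, only finitely many factors matter, because those with index above its largest letter do nothing.

\begin{lemma}\label{l:product}
For every array $\bc$,
$$\Phi^J_\bc=B_J\cdots B_2B_1,\qquad\text{where}\quad B_j=R_j^{c^j_1}R_{j+1}^{c^j_2}R_{j+2}^{c^j_3}\cdots.$$
In particular, $\Phi^J_\bc$ is a morphism $\SW_\infty\to\SW_\infty$.
\end{lemma}

\begin{proof}
The operator $R_i^{c_i}$ can be computed with a counter that starts at $c_i$. Each letter $i+1$ of the input increases the counter by $1$. A letter $i$ is raised if the counter is zero; otherwise it is kept, and the counter decreases by $1$.

When $R_i^{c_i}$ acts within the product $R_1^{c_1}R_2^{c_2}\cdots$, it sees the original letters $i$ and those original letters $i+1$ that were kept by $R_{i+1}^{c_{i+1}}$. By downward induction on $i$, its counter is the content of box $i$ of $S_c$, and the letters it keeps are those lowered by $S_c$. Hence
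\begin{equation}\label{block}
c*\id=R_1^{c_1}R_2^{c_2}\cdots.
\end{equation}
If $\Psi$ is a product of operators $R$, then $c*\Psi$ is $c*\id$ followed by the same product with all lower indices increased by $1$. The lemma follows by induction on $J$.
\end{proof}

\begin{lemma}\label{l:cascade}
If $\bc\in\Cas(r,k)$, then $\Phi_\bc$ is a morphism $\SW_r\to\SW_k$.
\end{lemma}

\begin{proof}
Let $u\in W_r$. The sum of the letters of $u^j$ does not increase with $j$, so from some step on no letter is lowered. If the remaining word were nonempty, with first letter $i$, we would have $c_i^j=0$ for all large $j$, contrary to (C2). So $\Phi_\bc(u)$ is defined. On any finite set of words, $\Phi_\bc$ agrees with some $\Phi^J_\bc$; hence it is a morphism. Finally, $u^j\in W_{r_j}$, so for finite $k$ the word $u^{k+1}$ is empty and $\Phi_\bc(u)\in W_k$.
\end{proof}

\subsection{Lemmas on Yamanouchi words}\label{s:yam}

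The weight $\wt(u)$ is the vector of multiplicities of the letters in $u$. A word is {\it Yamanouchi} if the weight of each of its suffixes is a partition. We need two more standard facts.

\begin{itemize}
\item[(Y1)] \cite{Fulton, LLT} There is exactly one Yamanouchi word with a given $Q$-tableau. Yamanouchi words of the same weight are Knuth equivalent.

\item[(Y2)] \cite{Kashiwara, Littelmann} Let $u\in W_K$ with $K<\infty$, and let $h$ be the Yamanouchi word with $Q(h)=Q(u)$. For every reduced word $(i_1,\ldots,i_N)$ of the longest element of ${\mathfrak S}_K$, we have $u=f_{i_N}^{a_N}\cdots f_{i_1}^{a_1}h$ with some $a_1,\ldots,a_N\ge0$.
\end{itemize}

Call a sequence of Yamanouchi words $h_n\in W_r$ {\it $r$-exhausting} if $\wt(h_n)_i-\wt(h_n)_{i+1}\to\infty$ for every positive integer $i\le r$.

\begin{lemma}\label{l:rigid}
Let $(h_n)$ be $r$-exhausting and $u\in W_r$. For all sufficiently large $n$, any two morphisms that agree on $h_n$ also agree on $u$.
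\end{lemma}

\begin{proof}
For large $n$, the vector $\wt(h_n)-\wt(u')$ is a partition for every prefix $u'$ of $u$. Append to $u$ a Yamanouchi word of weight $\wt(h_n)-\wt(u)$. The result is a Yamanouchi word $h$, and $h\equiv h_n$ by (Y1). The two images of $h$ have the same $P$-tableau by (M3) and the same $Q$-tableau by (M2), so they coincide. Now apply (M1).
\end{proof}

Let $c$ be $r$-admissible. Put $K=K_n=\min(n,r)$, and choose an integer $g=g_n\ge n$ that is at least as large as all finite entries $c_i$ with $i\le K$. We call
$$h_n=K^{g}\,(K-1)^{2g}\ldots1^{Kg}$$
{\it test words} for $c$; here exponents denote repetition. They form an $r$-exhausting sequence.

\begin{lemma}\label{l:test}
The words $D_c(h_n)$ form an $r'$-exhausting sequence. If $M_i$ is the number of letters $i$ of $h_n$ lowered by $S_c$, then
\begin{equation}\label{recover}
M_i-M_{i+1}=\min(c_i,g),\qquad i\le K.
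\end{equation}
\end{lemma}

\begin{proof}
Let $\la=\wt(h_n)$. All letters $i+1$ precede all letters $i$, so $M_{K+1}=0$ and $M_i=\min(\la_i,c_i+M_{i+1})$. For $i>d$ this gives $M_i=\la_i$. For $i\le\min(d,K)$ it gives $M_i=c_i+M_{i+1}$, because $c_i+M_{i+1}\le g+\la_{i+1}=\la_i$. This proves \eqref{recover}.

By \eqref{recover}, both $M_i$ and $L_i:=\la_i-M_i$ are nonincreasing in $i$. The block $i^{\la_i}$ is transformed into $(i-1)^{M_i}\,i^{L_i}$. Hence the letters $i$ and $i+1$ of $D_c(h_n)$ form the word
$$(i+1)^{M_{i+2}}\;i^{M_{i+1}}\;(i+1)^{L_{i+1}}\;i^{L_i},$$
and so $D_c(h_n)$ is Yamanouchi. The multiplicity of $i$ in it exceeds that of $i+1$ by
$$(M_{i+1}-M_{i+2})+(L_i-L_{i+1}).$$
This number is at least $g-c_i$ for $i\le\min(d,K)$, and it equals $g$ for $d<i<K$. So it tends to infinity for every fixed $i\le r'$.
\end{proof}

The next lemma splits off the first sieve from an arbitrary morphism.

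\begin{lemma}\label{l:peel}
Every morphism $\Phi\colon\SW_r\to\SW_\infty$ has a unique representation $\Phi=c*\Phi'$ in which $c$ is $r$-admissible and $\Phi'\colon\SW_{r'}\to\SW_\infty$ is a morphism.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$.

{\it Uniqueness.} Given two representations, choose test words $h_n$ that suit both. In either representation, the zeros of $S_c(h_n)$ stand at the positions of the letters $1$ in $\Phi(h_n)$. By Lemma~\ref{l:test}, the word $D_c(h_n)$ is Yamanouchi, and it has the same $Q$-tableau as the subword formed by the other letters of $\Phi(h_n)$. By (Y1), the word $S_c(h_n)$ is therefore the same for both representations. Letting $n\to\infty$ in \eqref{recover}, we see that so is $c$. The two morphisms $\Phi'$ then agree on the $r'$-exhausting sequence $D_c(h_n)$, and they coincide by Lemma~\ref{l:rigid}.

{\it Existence.} We first represent $\Phi$ by an array that need not satisfy (C1). Take any $r$-exhausting sequence $(h_n)$. Choose $K$ with $\Phi(h_n)\in W_K$, and apply (Y2) to $\Phi(h_n)$ and the reduced word
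$$(K-1,\ldots,1,\quad K-1,\ldots,2,\quad\ldots,\quad K-1).$$
On any given word where it is defined, $f_i^a$ acts as $R_i^c$ for a suitable $c$. By Lemma~\ref{l:product}, we obtain $\Phi(h_n)=\Phi_{\bc_n}(h_n)$ for an array $\bc_n$ with only finitely many finite entries. The map $\Phi_{\bc_n}$ is a finite product of operators $R$, hence a morphism. Passing to a subsequence, we may assume that $\bc_n$ converges to an array $\bc$ entrywise in the compact space $\bZ$.

Fix $u\in W_r$, and let $J$ be at least the largest letter of $\Phi(u)$. By Lemma~\ref{l:rigid}, for large $n$ we have $\Phi(u)=\Phi_{\bc_n}(u)=\Phi^J_{\bc_n}(u)$. The last word depends on finitely many entries of the array, and only through their minima with the length of $u$. Hence
\begin{equation}\label{stable}
\Phi(u)=\Phi^J_\bc(u)\quad\text{for every }u\in W_r\text{ and all sufficiently large }J.
\end{equation}

The entries $c^1_i$ with $i>r$ do not affect words from $W_r$, so we may take them to be infinite. Let $d\le r$ be the length of the maximal initial run of finite entries of $c^1$. Replacing all later entries with $\infty$, we get an $r$-admissible sequence $c$. If $d<\infty$, then in the product \eqref{block} for $c^1$ the factor with index $d+1$ is trivial, and the factors to its left commute with those to its right. Therefore
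$$c^1*\id=c*\Theta,\qquad\text{where}\quad\Theta=R_{d+1}^{c^1_{d+2}}R_{d+2}^{c^1_{d+3}}\cdots.$$
If $d=\infty$, the same holds with $\Theta=\id$. Thus $\Phi^J_\bc=c*\Psi_J$, where
$$\Psi_J=\bigl(c^2*\cdots*(c^J*\id)\bigr)\circ\Theta$$
is a morphism $\SW_\infty\to\SW_\infty$.

By \eqref{stable}, for each $u\in W_r$ the word $\Psi_J(D_c(u))$ does not depend on $J$ once $J$ is large. Let $u$ run over test words for $c$. Lemmas~\ref{l:test} and~\ref{l:rigid} then show that $\Psi_J(v)$ stabilizes for every $v\in W_{r'}$. The limit $\Phi'$ is a morphism, and $\Phi=c*\Phi'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:row}}\label{s:proof}

\begin{proposition}\label{prop:normal}
For $0\le r,k\le\infty$, the map $\bc\mapsto\Phi_\bc$ is a bijection from $\Cas(r,k)$ onto the set of morphisms $\SW_r\to\SW_k$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{l:cascade}. If $\bc$ is an $r$-cascade, then $(c^2,c^3,\ldots)$ is an $r_2$-cascade, and $\Phi_\bc=c^1*\Phi_{(c^2,c^3,\ldots)}$. By the uniqueness in Lemma~\ref{l:peel}, the morphism $\Phi_\bc$ determines $c^1,c^2,\ldots$ in turn.

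Now let $\Phi=\Phi_1$ be any morphism $\SW_r\to\SW_k$. Repeated use of Lemma~\ref{l:peel} gives an array $\bc$ satisfying (C1) and morphisms $\Phi_j\colon\SW_{r_j}\to\SW_\infty$ with $\Phi_j=c^j*\Phi_{j+1}$. If $c^j_i=0$, then $i\le r_j$, and for the one-letter word $i$ we have $\Phi_{j+1}(i)=\Phi_j(i)-1$. These values are positive integers, so this cannot happen for all large $j$. Thus (C2) holds.

The letters $j$ of $\Phi(u)$ stand exactly at the positions caught by the $j$th sieve, so $\Phi=\Phi_\bc$. If $k<\infty$, then $\Phi_{j+1}$ takes values in $W_{k-j}$ for all $j\le k$. To see this, argue by induction on $j$. The statement holds on the $r_{j+1}$-exhausting sequence of Lemma~\ref{l:test}. By the proof of Lemma~\ref{l:rigid}, every word of $W_{r_{j+1}}$ is a prefix of a word equivalent to a member of that sequence, so (M1) and (M3) give the statement for all words. Since $W_0$ contains only the empty word, $r_{k+1}=0$.
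\end{proof}

Let $\mu$ be an ergodic central measure on $\SW_k$. By (T1), it projects to a Thoma measure $\m_{(\al,\be,\ga)}$. The first letter is always a row symbol, so \eqref{incl} gives $\sum\al_i=1$. The parameter $\al$ is determined by $\mu$, and Theorem~\ref{th:row} now follows from Propositions~\ref{prop:reduction} and~\ref{prop:normal}.\qed

\smallskip\noindent{\bf Remarks.}
1. For $k=2$, the ergodic measures are $(R_1^c)_*m_\al$, where $\al_1\ge\al_2\ge0$ and $c\in\bZ$. In a Bernoulli sequence, one keeps the first $c$ free letters $1$ and changes the other free letters $1$ into $2$.

2. Let $k<\infty$, and let $d_j$ be the number of finite entries of $c^j$. The number $r_j$ drops at exactly $r$ of the first $k$ steps, and at such a step $d_j$ has $r_j$ possible values. So $\Cas(r,k)$ is a disjoint union of $k!/(k-r)!$ sets $\Z_+^{d_1+\ldots+d_k}$. For $r=k$, the only restrictions are $0\le d_j\le k-j$. These describe the Lehmer codes of permutations, whence
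$$\Cas(k,k)=\bigsqcup_{w\in{\mathfrak S}_k}\Z_+^{\inv(w)}.$$
Coincidences among the positive parameters $\al_i$ do not affect the answer.

3. For $k=\infty$, there is a continuum of ergodic measures over each $\m_{(\al,0,0)}$, and the densities of letters need not determine $\al$. Indeed, let $r=r(\al)$ be finite, and let every $c^j$ begin with $r$ ones. Then each sieve catches at most $r$ letters, so no symbol occurs more than $r$ times.

\section{The general case}\label{sec:gen}

For $u\in W_{r,s}$, let $u^+\in W_r$ be its subword of row symbols, and let $u^-\in W_s$ be its subword of column symbols with the stars removed. Given morphisms $\Phi^+\colon\SW_r\to\SW_k$ and $\Phi^-\colon\SW_s\to\SW_\ell$, define $(\Phi^+\sqcup\Phi^-)(u)$ as the word $w$ that has its stars at the same positions as $u$ and satisfies $w^\pm=\Phi^\pm(u^\pm)$.

\begin{lemma}\label{l:join}
The map $\Phi^+\sqcup\Phi^-$ is a morphism $\SW_{r,s}\to\SW_{k,\ell}$.
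\end{lemma}

\begin{proof}
Property (M1) is clear. For (M2), recall that $Q(u)=P(\std(u)^{-1})$. The word $\std(u)^{-1}$ is a list of the positions of the row symbols followed by a list of the positions of the column symbols. Up to increasing relabeling, the $P$-tableaux of these two lists are $Q(u^+)$ and the transpose of $Q(u^-)$. Since $\equiv$ is a congruence, $Q(u)$ is determined by $Q(u^+)$, $Q(u^-)$, and the positions of the stars. All three are preserved.

For (M3), consider one Knuth move on $u$. If its three letters are of the same type, it is a Knuth move on $u^+$ or $u^-$, and $\Phi^\pm$ commutes with it.

Suppose that it involves two row symbols and one column symbol. Then it interchanges the column symbol with an adjacent row symbol, and it leaves $u^+$ and $u^-$ unchanged. Whether this interchange is a Knuth move depends only on the positions and on the comparison of the two row symbols. These symbols are adjacent in $u^+$, so $\Phi^+$ preserves their comparison by (R2). Hence the two images also differ by a Knuth move. The remaining case follows by (R5).
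\end{proof}

\begin{lemma}\label{l:split}
Every morphism $\Phi\colon\SW_{r,s}\to\SW_{k,\ell}$ equals $\Phi^+\sqcup\Phi^-$ for a unique pair of morphisms $\Phi^+,\Phi^-$.
\end{lemma}

\begin{proof}
First we show that $\Phi$ preserves the type of every letter. Suppose that $\Phi(uj^*)$ ends with a row symbol. The factor $j^*j^*$ is decreasing. So, by (R2), the infinite word $\Phi(uj^*j^*j^*\ldots)$ decreases from that symbol on. This gives an infinite strictly decreasing sequence of positive integers, which is impossible. The same argument for the morphism $u\mapsto\Phi(u^\dagger)^\dagger$ shows that row symbols go to row symbols.

We are now forced to define $\Phi^+$ and $\Phi^-$ as the restrictions of $\Phi$ to words of one type. It remains to prove that $\Phi(u)^\pm=\Phi^\pm(u^\pm)$. By (R5), it suffices to treat the sign $+$.

If $a$ is a row symbol and $z$ is a column symbol, then $zaz\leftrightarrow azz$ is a Knuth move. Write $w\sim w'$ if $w$ and $w'$ are connected by moves of this form. The morphism $\Phi$ turns such a move into a rearrangement of three adjacent letters, only one of which is a row symbol. Hence
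\begin{equation}\label{sim}
w\sim w'\quad\Longrightarrow\quad\Phi(w)^+=\Phi(w')^+.
\end{equation}
For every word $v$ of $p$ row symbols, we have $zvz^p\sim vz^{p+1}$. This is trivial for $p=0$, and if it holds for $v$, then it holds for $av$, because
$$zavz^{p+1}\sim zazvz^p\sim azzvz^p\sim azvz^{p+1}\sim avz^{p+2}.$$
Now let $u=u'zv$, where $z$ is the last column symbol of $u$ and $v$ has length $p$. Appending column symbols to a word does not change the row subword of its image. So \eqref{sim} gives
$$\Phi(u)^+=\Phi(u'zvz^p)^+=\Phi(u'vz^{p+1})^+=\Phi(u'v)^+.$$
Deleting the column symbols one at a time, we obtain $\Phi(u)^+=\Phi^+(u^+)$.
\end{proof}

By (T1) and Lemma~\ref{l:inverse}(a), every ergodic central measure on $\SW_{k,\ell}$ lies over a unique Thoma measure $\m_{(\al,\be,0)}$. Proposition~\ref{prop:reduction} identifies the fiber over this measure with the set of morphisms $\SW_{r(\al),r(\be)}\to\SW_{k,\ell}$. By Lemmas~\ref{l:join} and~\ref{l:split} and Proposition~\ref{prop:normal}, these morphisms correspond bijectively to pairs of cascades. This proves our main result.

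\begin{theorem}\label{th:gen}
Let $0\le k,\ell\le\infty$ and $k+\ell>0$. The ergodic central measures on $\SW_{k,\ell}$ are exactly the measures
$$\mu_{\al,\be,\bc,\bc'}=(\Phi_\bc\sqcup\Phi_{\bc'})_*m_{\al,\be},$$
where $(\al,\be,0)$ are Thoma parameters with $r(\al)\le k$ and $r(\be)\le\ell$, and
$$\bc\in\Cas(r(\al),k),\qquad\bc'\in\Cas(r(\be),\ell).$$
Different quadruples give different measures. The youngization maps $\mu_{\al,\be,\bc,\bc'}$ isomorphically onto $\m_{(\al,\be,0)}$.
\end{theorem}

Part (a) of the following corollary extends the remark in \cite[Section~4.4]{VT} to all $k$ and $\ell$.

\begin{corollary}
{\rm(a)} An ergodic central measure on $\SW_{k,\ell}$ is positive on all cylinders if and only if it equals $m_{\al,\be}$ with $r(\al)=k$ and $r(\be)=\ell$.

{\rm(b)} If $k$ and $\ell$ are finite, the ergodic central measures on $\SW_{k,\ell}$ form a weakly compact set.
\end{corollary}

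\begin{proof}
(a) Suppose that all cylinders have positive measure. Then $\Phi_\bc$ maps $W_{r(\al)}$ onto $W_k$. By Lemma~\ref{l:product}, it never decreases a letter. We show by induction on the sum of the letters that every $a\in W_k$ lies in $W_{r(\al)}$ and is fixed by $\Phi_\bc$. Write $a=\Phi_\bc(u)$. If $u\ne a$, then $u$ has a smaller sum, so $\Phi_\bc(u)=u$, a contradiction. Hence $r(\al)=k$ and $\Phi_\bc=\id$. The same applies to $\bc'$. The converse is the case $\Phi=\id$ of Proposition~\ref{prop:reduction}.

(b) Let $\bc\in\Cas(r,k)$. On $W_r$, the map $\Phi_\bc=\Phi_\bc^k$ produces no letter above $k$, so its factors $R_i^c$ with $i\ge k$ act trivially. Omitting them, we extend $\Phi_\bc$ to a morphism $\SW_k\to\SW_k$. By Theorem~\ref{th:gen}, Lemma~\ref{l:join}, and Proposition~\ref{prop:reduction}, the ergodic measures are therefore exactly the measures $\Phi_*m_{\al,\be}$, where $\Phi$ is a morphism of $\SW_{k,\ell}$ to itself, $r(\al)\le k$, and $r(\be)\le\ell$. These triples $(\Phi,\al,\be)$ form a compact space under pointwise convergence, and the measure of each cylinder depends continuously on the triple.
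\end{proof}

\end{document}
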